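\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PSupp}{PSupp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}

\newcommand{\VF}{\mathcal{VF}}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\LV}{\mathcal{LV}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dn}{^{\downarrow}}

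\begin{document}

\title[Very flat covers and contraadjusted envelopes]{Very flat covers and contraadjusted envelopes over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a noetherian ring, the existence of very flat covers, of locally very flat precovers, and of contraadjusted envelopes are all known to be equivalent to the finiteness of the spectrum. We treat these three properties over an arbitrary commutative ring $R$. The first two remain equivalent, and we characterize them by three conditions on the ideals of $R$, in the spirit of Bass's Theorem~P. Finiteness of the spectrum is neither necessary nor sufficient, even for local domains. The third property is strictly weaker: if $J$ is the Jacobson radical, it holds iff $R/J$ is von Neumann regular and the direct summands of modules filtered by the $R[s^{-1}]$, $s\in J$, are closed under direct limits. We also show that very flatness of a flat module can always be tested over $R/sR$ and $R[s^{-1}]$, which answers a question of Positselski and Sl\'avik.
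\end{abstract}

\maketitle

\section*{Introduction}

A contraherent cosheaf on the affine scheme $\Spec R$ amounts to a \emph{contraadjusted} $R$-module, that is, a module $C$ with $\Ext^1_R(R[s^{-1}],C)=0$ for all $s\in R$. Positselski \cite{P1} introduced these modules together with their left $\Ext$-orthogonals, the \emph{very flat} modules. The two classes form a complete cotorsion pair $(\VF,\CA)$, so very flat precovers and contraadjusted preenvelopes always exist. Whether they can be chosen minimal depends on the ring. The model for questions of this kind is Bass's Theorem~P \cite{B}, which expresses the existence of projective covers by a chain condition on ideals.

Sl\'avik and Trlifaj \cite{ST} also considered the class $\LV$ of locally very flat modules, and proved that for a noetherian domain, each of the statements
\begin{itemize}
\item $\VF$ is covering,
\item $\LV$ is precovering,
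\item $\CA$ is enveloping
\end{itemize}
is equivalent to the finiteness of $\Spec R$. Their proof of necessity works for all noetherian rings, and Positselski \cite[\S13]{P2} established sufficiency in the same generality.

Less was known for other rings. A general theorem of Bazzoni and \v Saroch \cite{BSa} implies that $\VF$ is covering iff all flat modules are very flat, but it does not say over which rings this happens. The analogous problem for a single multiplicative set was solved by Bazzoni and Salce \cite{BS} and by Bazzoni and Positselski \cite{BP}. Positselski and Sl\'avik \cite{PS} gave criteria for very flatness that apply to some non-noetherian rings, and the rings over which all countably presented flat modules belong to the larger class of quite flat modules were studied in \cite{HPS}. Von Neumann regular rings show that the third statement does not imply the first in general, see \cite[Example 2.9]{ST}. For envelopes with respect to tilting classes, we refer to Bazzoni and Le Gros \cite{BL}.

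\medskip
Here we drop all assumptions on the commutative ring $R$. In Theorem \ref{main}, we prove that $\VF$ is covering, iff $\LV$ is precovering, iff all flat modules are very flat, iff the following conditions hold:
\begin{itemize}
\item[(P1)] The principal open subsets of $\Spec R$ satisfy the descending chain condition.
\item[(P2)] The nilradical of each factor ring of $R$ is T-nilpotent.
\item[(P3)] For each non-empty set $Y\subseteq\Spec R$, there are $p\in Y$, $s\in R\setminus p$ and a finitely generated ideal $I\subseteq p$ such that $s\in IR_q$ for all $q\in Y$ with $q\not\subseteq p$.
\end{itemize}
Over a noetherian ring, (P2) and (P3) are automatic and (P1) says that the spectrum is finite. More generally, if $R$ is coherent or has noetherian spectrum, the three conditions hold iff $\Spec R$ is finite and each non-zero module has an associated prime (Corollary \ref{coherent}). On the other hand, we construct a local domain with infinite spectrum over which all flat modules are very flat (Example \ref{domain}).

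Theorem \ref{envelopes} characterizes the rings over which $\CA$ is enveloping. If the Jacobson radical $J$ is the radical of a finitely generated ideal, the condition is that $R/J$ is von Neumann regular and $R[s^{-1}]$ satisfies (P1)--(P3) for all $s\in J$. For arbitrary $J$, this is necessary but not sufficient (Example \ref{valuation}). The necessary and sufficient condition that we obtain in general is the closure of a certain subclass of $\VF$ under direct limits; we do not have a translation of it into the language of ideals.

Along the way, we prove that a flat module $F$ is very flat as soon as $F/sF$ and $F[s^{-1}]$ are (Proposition \ref{glue}). This is \cite[Main Lemma 1.7]{PS} when the $s$-torsion of $R$ is bounded, and the general case was left open in \cite[\S1.4]{PS}.

\section{Preliminaries}

Throughout, $R$ is a commutative ring. For an ideal $\fa$, we write $Z(\fa)$ for the set of primes containing $\fa$, and $D(\fa)$ for its complement. For a prime $p$, we put $p\dn=\{q\in\Spec R\mid q\subseteq p\}$. The sets $Z(I)\cap D(s)$ with $I$ finitely generated form a basis of the \emph{constructible topology} on $\Spec R$. This topology is compact, and all Zariski closed sets and all quasi-compact open sets are closed in it. Unless stated otherwise, topological terms refer to the Zariski topology.

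The \emph{fibre} of a module $M$ at $p$ is $M(p)=M\otimes_Rk(p)$, where $k(p)$ is the residue field, and $\PSupp M=\{p\mid M(p)\neq0\}$. If $F$ is flat, then $F/pF$ is torsion-free over $R/p$, so it embeds in $F(p)$. Moreover, $\fa F\cap\fb F=(\fa\cap\fb)F$, and $rx\in\fa F$ implies $x\in(\fa:r)F$. A submodule of $F$ is pure iff the factor is flat.

An ideal $N$ is \emph{T-nilpotent} if for each sequence $a_0,a_1,\ldots$ in $N$, some product $a_0\cdots a_n$ vanishes. Equivalently, $NM\neq M$ for all modules $M\neq0$; equivalently, each $M\neq0$ has a non-zero element annihilated by $N$, see \cite[Theorem 23.16]{L}. The \emph{Bass module} of a sequence $(a_n\mid n<\omega)$ in $R$ is the direct limit of
$$R\overset{a_0}\longrightarrow R\overset{a_1}\longrightarrow R\longrightarrow\cdots.$$
It is countably presented and flat. Its fibre at $p$ has dimension $1$ if $a_n\notin p$ for almost all $n$, and is zero otherwise.

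Given a class $\mathcal S$ of modules, an \emph{$\mathcal S$-filtration} of $G$ is a continuous well-ordered chain $(G_\alpha\mid\alpha\leq\sigma)$ of submodules with $G_0=0$, $G_\sigma=G$, and all $G_{\alpha+1}/G_\alpha$ isomorphic to members of $\mathcal S$. We write $\mathcal S^\perp$ for the class of all $C$ with $\Ext^1_R(S,C)=0$ for all $S\in\mathcal S$, and define ${}^\perp\mathcal S$ dually. Thus $\CA=\mathcal L^\perp$ and $\VF={}^\perp\CA$, where
$$\mathcal L=\{R[s^{-1}]\mid s\in R\}.$$
The following facts come from \cite[\S\S1.1, 1.2, 1.7]{P1}; see also \cite[Lemmas 2.2, 2.8, 5.1]{ST}.

\begin{lemma}\label{facts}
\begin{enumerate}
\item The very flat modules are the direct summands of $\mathcal L$-filtered modules, and also the modules filtered by countably presented very flat ones. They are flat of projective dimension $\leq1$, and $\VF$ is closed under kernels of epimorphisms.
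\item A module $C$ is contraadjusted iff each system $x_n-sx_{n+1}=c_n$ $(n<\omega)$ with $s\in R$ and $c_n\in C$ is solvable in $C$. In particular, $\CA$ is closed under factors, and $IC\in\CA$ for all $C\in\CA$ and all finitely generated ideals $I$.
\item If $V\in\VF$ and $C\in\CA$, then $\Hom_R(V,C)\in\CA$.
\item Extension of scalars preserves very flatness, and very flat $R[s^{-1}]$-modules are very flat over $R$.
\item The P-support of a very flat module is open.
\end{enumerate}
\end{lemma}

A module $M$ is \emph{locally very flat} if it has a system of countably presented very flat submodules which is closed under unions of countable chains, and such that each countable subset of $M$ lies in a member of the system. Such modules are flat, and $\VF\subseteq\LV$ by the Hill Lemma \cite[Theorem 7.10]{GT}.

A map $f\colon A\to M$ with $A\in\mathcal S$ is an \emph{$\mathcal S$-precover} if each map from a member of $\mathcal S$ to $M$ factors through $f$. It is an \emph{$\mathcal S$-cover} if, in addition, each endomorphism $h$ of $A$ with $fh=f$ is an automorphism. The class $\mathcal S$ is \emph{(pre)covering} if all modules have $\mathcal S$-(pre)covers. \emph{(Pre)envelopes} and \emph{(pre)enveloping} classes are defined dually. A $\CA$-envelope is injective and has very flat cokernel. If $M$ has a $\CA$-envelope and $M\subseteq C$ is any $\CA$-preenvelope, then $C=C_1\oplus C_2$ where $M\subseteq C_1$ is an envelope; see \cite[Chapter 5]{GT}. We will use the following general results.

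\begin{theorem}\label{approx}
\begin{enumerate}
\item {\rm(\cite[Theorem 6.11]{GT})} If $\mathcal S$ is a set of modules, then each module $M$ embeds in a module $C\in\mathcal S^\perp$ so that $C/M$ is $\mathcal S$-filtered.
\item {\rm(\cite{BEE})} The class of all flat modules is covering.
\item {\rm(\cite[Corollary 2.11]{BSa})} Let $\mathcal S$ consist of countably presented modules. If the class of all $\mathcal S$-filtered modules is covering, then it is closed under direct limits.
\item {\rm(\cite[Lemma 3.2]{S}, cf.\ \cite[Lemma 1.9]{ST})} A countably presented flat module that has an $\LV$-precover is a direct summand of a locally very flat module.
\item {\rm(Enochs and Xu, \cite[Theorem 5.27]{GT})} Let $\mathcal W$ be closed under extensions and direct limits. If $M\subseteq C$ with $C\in\mathcal W^\perp$ and $C/M\in\mathcal W$, then $M$ has a $\mathcal W^\perp$-envelope.
\end{enumerate}
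\end{theorem}

\section{Very flat modules}

We begin with some results on the extent to which very flat modules are controlled by their fibres.

\begin{lemma}\label{pure}
Let $f\colon V\to F$ be a map from a very flat module to a flat one. If $f$ is injective on all fibres, then $f$ is a pure monomorphism. In particular, a non-zero very flat module has non-empty P-support.
\end{lemma}
\begin{proof}
First let $V=R[s^{-1}]$, so that $f(1)\notin pF$ for all $p\in D(s)$. Suppose that $f(r/s^k)\in\fa F$ for an ideal $\fa$. Then $f(1)\in(\fa:r)F$, so no prime from $D(s)$ contains $(\fa:r)$. Hence $s^nr\in\fa$ for some $n$, and $r/s^k\in\fa V$. Thus $V/\fa V\to F/\fa F$ is injective for all $\fa$, which means that $f$ is injective with flat cokernel.

In general, after adding the identity map of a complement, we may assume that $V$ has an $\mathcal L$-filtration $(V_\alpha\mid\alpha\leq\sigma)$. We show by induction that $f$ restricts to a pure monomorphism on $V_\alpha$. Limit steps are clear. If the claim holds for $\alpha$, then $F/f(V_\alpha)$ is flat and the induced map $V_{\alpha+1}/V_\alpha\to F/f(V_\alpha)$ is injective on all fibres, so the first paragraph applies to it. For the last assertion, take $F=0$.
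\end{proof}

\begin{lemma}\label{nonempty}
If the nilradical $N$ of $R$ is T-nilpotent, then each non-zero flat module $F$ has non-empty P-support.
\end{lemma}
\begin{proof}
Pick $x\in F\setminus NF$, and let $\fa$ be maximal among the radical ideals with $x\notin\fa F$. If $ab\in\fa$ and $a,b\notin\fa$, then $\fa=\rad(\fa+aR)\cap\rad(\fa+bR)$, and flatness gives $x\in\fa F$. So $\fa$ is prime, and $\fa\in\PSupp F$.
\end{proof}

\begin{proposition}\label{glue}
Let $s\in R$. A flat module $F$ is very flat iff $F/sF$ is very flat over $R/sR$ and $F[s^{-1}]$ is very flat over $R[s^{-1}]$.
\end{proposition}
\begin{proof}
Only the `if' part needs a proof. Let $C\in\CA$ and $E=\Ext^1_R(F,C)$. As $F$ is flat, $\Ext^i_R(F,M)\cong\Ext^i_{R/sR}(F/sF,M)$ for all $R/sR$-modules $M$. Therefore $\Ext^1_R(F,C/sC)=0$, and also $\Ext^2_R(F,K)=0$, where $K$ is the kernel of $s$ on $C$. It follows that both maps
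$$\Ext^1_R(F,C)\longrightarrow\Ext^1_R(F,sC)\longrightarrow\Ext^1_R(F,C)$$
induced by $C\overset{s}\to sC\subseteq C$ are surjective. So $sE=E$.

The telescope sequence $0\to F^{(\omega)}\to F^{(\omega)}\to F[s^{-1}]\to0$ yields an exact sequence
$$\Ext^1_R(F[s^{-1}],C)\longrightarrow E^\omega\longrightarrow E^\omega,$$
in which the second map sends $(e_n)$ to $(e_n-se_{n+1})$. The first term vanishes by Lemma \ref{facts}(iv), so the second map is injective. Since $sE=E$, each element of $E$ is the initial term of a sequence in its kernel. Hence $E=0$.
\end{proof}

The last lemma of this section will be needed for envelopes.

\begin{lemma}\label{generator}
Let $X\in\VF$, $C\in\CA$ and $t\in R$. If $D(t)\subseteq\PSupp X$ and $\Hom_R(R[t^{-1}],C)\neq0$, then $\Hom_R(X,C)\neq0$.
\end{lemma}
\begin{proof}
We first claim that for each $p\in\PSupp X$, there are a finitely generated ideal $I_p\subseteq p$ and $u_p\notin p$ with the following property: $\Hom_R(X,N)\neq0$ whenever $0\neq N\in\CA$, $I_pN=0$, and $u_p$ acts bijectively on $N$.

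Let $X$ be a direct summand of a module $G$ with an $\mathcal L$-filtration $(G_\alpha)$, and pick $x\in X\setminus pX$. The least $\beta$ with $x\in G_\beta+pG$ is a successor $\alpha+1$. Write $x=y+z$, where $y\in G_{\alpha+1}$ and $z\in I_pG$ for a finitely generated $I_p\subseteq p$. The image $b/s^k$ of $y$ in $G_{\alpha+1}/G_\alpha\cong R[s^{-1}]$ is not in $pR[s^{-1}]$, so $u_p=bs\notin p$. For $N$ as above, $b$ and $s$ act bijectively on $N$, so there is a map $G_{\alpha+1}\to R[s^{-1}]\to N$ that does not vanish on $y$. It extends to $G$, because $G/G_{\alpha+1}\in\VF$. The extension kills $z$, so it is non-zero on $x$. This proves the claim.

By compactness of the constructible topology, finitely many of the sets $Z(I_p)\cap D(u_p)$ cover $D(t)$. Let $A$ be a finite set containing the corresponding elements $u_p$ and generators of the corresponding ideals $I_p$.

Call $N$ \emph{negligible} if $N\in\CA$ and $\Hom_R(X,N)=0$. If $N$ is negligible and $a\in R$, then so are $N/aN$ (as $aN\in\CA$) and $\Hom_R(R[a^{-1}],N)$ (by Lemma \ref{facts}(iii) and adjunction). If $N\neq0$, one of these two modules is non-zero. Moreover, an element that acts on $N$ as zero, or bijectively, acts in the same way on both of them.

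Suppose that $C$ is negligible. Starting from $\Hom_R(R[t^{-1}],C)$ and treating the elements of $A$ one by one, we obtain a negligible $N\neq0$ on which $t$ acts bijectively, and each $a\in A$ acts either as zero or bijectively. Choose a prime $q\supseteq\Ann N$ that avoids the multiplicative set of elements acting bijectively on $N$. Then $q\in D(t)$, so $q\in Z(I_p)\cap D(u_p)$ for one of the selected $p$. Thus $I_pN=0$ and $u_p$ acts bijectively on $N$, contradicting the claim.
\end{proof}

\section{Very flat covers and locally very flat precovers}

\begin{definition}
Let $p\in Y\subseteq\Spec R$. We say that $p$ is \emph{detachable} in $Y$ if there are $s\in R\setminus p$ and a finitely generated ideal $I\subseteq p$ such that $s\in IR_q$ for all $q\in Y$ with $q\not\subseteq p$. So (P3) requires each non-empty set of primes to have a detachable element. A ring satisfying (P1), (P2) and (P3) will be called \emph{$\VF$-perfect}.
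\end{definition}

Assume (P1). For each prime $p$, fix $s_p\in R$ such that $D(s_p)$ is minimal among the principal open sets containing $p$. Then $D(s_p)\subseteq D(s)$ for all $s\notin p$. Hence
$$D(s_p)=p\dn,\qquad R[s_p^{-1}]=R_p,$$
and each $s\notin p$ divides a power of $s_p$. It follows that each subset of $\Spec R$ closed under passing to smaller primes is open. Also, each quasi-compact open set is a finite union of sets of the form $p\dn$, so it has only finitely many maximal elements.

\begin{proposition}\label{sufficient}
Let $R$ be $\VF$-perfect. Then each flat contraadjusted module is filtered by the modules $R_p$ $(p\in\Spec R)$, and each flat module is very flat.
\end{proposition}
\begin{proof}
Let $C\neq0$ be flat and contraadjusted. We will find a pure submodule of $C$ isomorphic to some $R_p$. The set $Y=\PSupp C$ is non-empty by Lemma \ref{nonempty}. Let $p$ be detachable in $Y$, as witnessed by $s$ and $I$. Multiplying $s$ by $s_p$, we may assume that $D(s)=p\dn$.

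Consider the cyclic module $M=(sR+I)/(s^2R+I)$, say $M\cong R/\fa$. For $q\in Y$, either $s$ is invertible in $R_q$, or $s\in IR_q$; in both cases $M_q=0$. So $Y\cap Z(\fa)=\emptyset$, that is, the flat $R/\fa$-module $C/\fa C$ has empty P-support. By (P2) and Lemma \ref{nonempty}, $M\otimes_RC=0$. As $C$ is flat, this reads
$$sC+IC=s^2C+IC.$$
Thus $s$ acts surjectively on $(sC+IC)/IC$. Given $x\in C\setminus pC$, there is therefore a map $R[s^{-1}]\to C/IC$ sending $1$ to $sx+IC$. Since $IC\in\CA$, it lifts to a map $f\colon R[s^{-1}]\to C$. Now $f(1)\notin pC$, so $f(1)\notin qC$ for all $q\in p\dn=D(s)$. By Lemma \ref{pure}, $f$ is a pure embedding of $R_p$ in $C$.

The factor of $C$ by any pure submodule is again flat and contraadjusted, and unions of chains of pure submodules are pure. So transfinite induction produces the required filtration. As $R_p\in\mathcal L$, the module $C$ is very flat.

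Finally, a flat module $F$ fits in an exact sequence $0\to F\to C\to V\to0$ with $C\in\CA$ and $V\in\VF$. Then $C$ is flat, hence very flat, and $F\in\VF$ by Lemma \ref{facts}(i).
\end{proof}

For the converse, we need to recognize flat modules that are not very flat. The next lemma deals with ascending chains of primes.

\begin{lemma}\label{chain}
Let $R$ be a local ring whose maximal ideal $\fm$ is the union of a strictly increasing chain of primes $(p_n\mid n<\omega)$. Let $B$ be a flat module such that $B=\fm B$ and $\dim B(p_n)=1$ for all $n$. Then $B$ is not very flat.
\end{lemma}
\begin{proof}
Suppose that $B$ is a direct summand of an $\mathcal L$-filtered module $G$. Each factor of the filtration is isomorphic to $R$, or to $R[t^{-1}]$ with $t\in\fm$. Lifts of generators of the factors of the first kind span a free submodule $P$, and $G/P$ is filtered by the factors of the second kind. So we can choose the filtration $(G_\alpha)$ so that $G_1=P$ and all later factors are of the second kind.

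Let $\beta_n$ be the least ordinal such that $B\subseteq G_{\beta_n}+p_nG$. Equivalently, it is the least $\beta$ for which $B(p_n)\to(G/G_\beta)(p_n)$ vanishes. Since $\dim B(p_n)=1$, the ordinal $\beta_n$ is a successor. The sequence $(\beta_n)$ is non-increasing, so $\beta_n=\alpha+1$ for some $\alpha$ and all large $n$. Then $G_{\alpha+1}/G_\alpha$ has non-zero fibre at $p_n$ for all large $n$. This is impossible for $R[t^{-1}]$ with $t\in\fm$, so $\alpha=0$.

Hence for large $n$, the direct summand $B/p_nB$ of $G/p_nG$ is contained in $P/p_nP$. So it is a non-zero projective, and therefore free, module over the local ring $R/p_n$. This contradicts $B=\fm B$.
\end{proof}

The first two arguments in the following proof go back to \cite[Lemma 3.3]{ST} and \cite{B}, respectively.

\begin{lemma}\label{bass}
Assume that the Bass module of each sequence in $R$ is very flat. Then $R$ satisfies {\rm(P1)}, {\rm(P2)}, and the ascending chain condition on primes.
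\end{lemma}
\begin{proof}
Let $D(s_0)\supseteq D(s_1)\supseteq\cdots$. The Bass module of $(s_n)$ has P-support $O=\bigcap_nD(s_n)$, so $O=D(\fa)$ for an ideal $\fa$. The sets $Z(\fa)\cap D(s_n)$ form a descending chain of constructibly closed sets with empty intersection. So one of them is empty, and $D(s_n)=O$ for large $n$.

Let $a_0,a_1,\ldots\in\rad\fa$, and let $B$ be the Bass module of this sequence. The very flat $R/\fa$-module $B/\fa B$ has empty P-support, so it is zero by Lemma \ref{pure}. Hence $a_0\cdots a_n\in\fa$ for some $n$.

Finally, suppose that $p_0\subsetneq p_1\subsetneq\cdots$ are primes with union $\fm$. Let $B$ be the Bass module of a sequence with $a_n\in p_{n+1}\setminus p_n$. Then the very flat $R_\fm$-module $B_\fm$ contradicts Lemma \ref{chain}.
\end{proof}

Condition (P3) involves sets of primes and families of ideals of arbitrary size, while we want to test it by a countably presented module. The following lemma makes this possible.

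\begin{lemma}\label{uniform}
Assume {\rm(P1)} and the ascending chain condition on primes. Let $p$ be a prime, $s=s_p$, and $Y\subseteq\Spec R$. For a sequence $\rho\colon\omega\to Y$, let $\mathcal I(\rho)$ be the set of all finitely generated ideals $I\subseteq p$ for which there is an integer $c\geq1$ with
$$s^{c(n+1)}\in IR_{\rho(n)}\quad\text{for all }n<\omega.$$
If $\mathcal I(\rho)\neq\emptyset$ for all $\rho$, then there are a finitely generated ideal $I\subseteq p$ and $c\geq1$ such that $s^c\in IR_q$ for all $q\in Y$.
\end{lemma}
\begin{proof}
We may assume that $Y\neq\emptyset$. Each $\mathcal I(\rho)$ is closed under products. Moreover,
\begin{equation}\label{upward}
I\in\mathcal I(\rho)\ \text{ and }\ D(sI)\subseteq D(I')\quad\text{imply}\quad I'\in\mathcal I(\rho)
\end{equation}
for each finitely generated $I'\subseteq p$, because $(sI)^k\subseteq I'$ for some $k$.

Put $O(\rho)=\bigcap_{I\in\mathcal I(\rho)}D(sI)$. This set is closed under passing to smaller primes, so it is open. The sets $D(sI)\setminus O(\rho)$ are constructibly closed, form a downward directed family, and have empty intersection. Hence $O(\rho)=D(sI)$ for some $I\in\mathcal I(\rho)$. In particular, $O(\rho)$ is quasi-compact.

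Given sequences $\rho_j$ $(j<\omega)$, define $\rho$ by $\rho(2^j(2n+1)-1)=\rho_j(n)$. Since $2^j(2n+1)\leq2^{j+1}(n+1)$, we have $\mathcal I(\rho)\subseteq\mathcal I(\rho_j)$, and so $O(\rho_j)\subseteq O(\rho)$, for all $j$. Thus each countable subset of $O=\bigcup_\rho O(\rho)$ lies in a single $O(\rho)$. As each $O(\rho)$ has only finitely many maximal elements, so has $O$. By the ascending chain condition, each element of $O$ lies below a maximal one. Therefore $O=O(\rho^*)=D(sI^*)$ for some $\rho^*$ and $I^*\in\mathcal I(\rho^*)$.

For any $\rho$, we have $O(\rho)\subseteq D(I^*)$, so $I^*\in\mathcal I(\rho)$ by \eqref{upward}. If no $c$ worked for $I^*$, we could choose $\rho(n)\in Y$ with $s^{n^2+1}\notin I^*R_{\rho(n)}$ for each $n$, and then $I^*\notin\mathcal I(\rho)$.
\end{proof}

\begin{proposition}\label{necessary}
If all countably presented flat modules are very flat, then $R$ is $\VF$-perfect.
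\end{proposition}
\begin{proof}
By Lemma \ref{bass}, it remains to prove (P3), and we may use (P1) and the ascending chain condition on primes. Suppose that $Y\neq\emptyset$ has no detachable element. Each element of $Y$ lies below a maximal one, so a prime detachable in the set of maximal elements of $Y$ would be detachable in $Y$. Hence we may assume that $Y$ is an antichain. Then $s_p\in q$ for all distinct $p,q\in Y$. By Lemma \ref{uniform}, for each $p\in Y$ there is a sequence $\rho_p\colon\omega\to Y\setminus\{p\}$ such that no finitely generated $I\subseteq p$ and $c\geq1$ satisfy
\begin{equation}\label{growth}
s_p^{c(j+1)}\in IR_{\rho_p(j)}\quad\text{for all }j<\omega.
\end{equation}

Step I: Construction of a flat module. Let $Y_0$ be a one-element subset of $Y$, and put
$$Y_{n+1}=Y_n\cup\{\rho_p(j)\mid p\in Y_n,\ j\leq n\},\qquad Y'=\bigcup\nolimits_{n<\omega}Y_n.$$
Define free modules of finite rank by $F_0=R$ and $F_{n+1}=F_n^{Y_n}$. Let $F$ be the direct limit of the maps
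$$F_n\to F_{n+1},\qquad x\mapsto(s_qx)_{q\in Y_n}.$$
Then $F$ is countably presented and flat.

Let $q\in Y_n$. After localization at $q$, the map $F_n\to F_{n+1}$ and all later ones become split monomorphisms. So $F_n(q)$ embeds in $F(q)$. Modulo $q$, the same maps are multiplications by $s_q$ followed by the inclusion of the $q$-th component. So $s_q$ acts surjectively on the torsion-free $R/q$-module $F/qF$. Since $(R/q)[s_q^{-1}]=k(q)$, we conclude that $F/qF=F(q)\neq0$ for all $q\in Y'$.

\smallskip
Step II: The first loss of injectivity. By assumption, $F$ is a direct summand of a module $G$ with an $\mathcal L$-filtration $(G_\alpha)$. Consider the least $\beta$ such that $F(q)\to(G/G_\beta)(q)$ fails to be injective for some $q\in Y'$. It is a successor $\alpha+1$. Put $H=G/G_{\alpha+1}$, and let $E$ be the non-empty set of all $q\in Y'$ for which $F(q)\to H(q)$ is not injective.

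We claim that $E$ is finite. Let $G_{\alpha+1}/G_\alpha\cong R[t^{-1}]$ and $q\in E$. The kernel of $F(q)=F/qF\to H/qH$ is a non-zero $k(q)$-vector space. By the minimality of $\beta$, it embeds in the kernel of $(G/G_\alpha)\otimes_RR/q\to H/qH$, which is $(R/q)[t^{-1}]$. This forces $(R/q)[t^{-1}]=k(q)$. So $q$ is one of the finitely many maximal elements of $D(t)$.

\smallskip
Step III: The contradiction. Fix $p\in E$, and $z\in F\setminus pF$ whose image in $H$ lies in $pH$. This image lies in $IH$ for a finitely generated ideal $I\subseteq p$. Enlarging $I$, we may assume that $s_q\in I$ for all $q\in E\setminus\{p\}$.

Choose $m$ such that $p\in Y_m$ and $z$ comes from an element $z_m\in F_m$. Some coordinate $b$ of $z_m$ is outside $p$, so $s_p^k\in bR$ for some $k$. For $n\geq m$, one of the coordinates of the image $z_n\in F_n$ of $z_m$ equals $s_p^{n-m}b$.

Let $j<\omega$, $q=\rho_p(j)$ and $n=m+j+1$, so that $q\in Y_n$. We claim that $s_p^{k+j+1}\in IR_q$. If $q\in E$, then $IR_q=R_q$. Otherwise $F_n(q)\to H(q)$ is injective. A map from a free module of finite rank to a flat module over a local ring that is injective on the closed fibre is a pure monomorphism; this follows from Lemma \ref{pure} by induction on the rank. So $(F_n)_q\to H_q$ is a pure monomorphism, whence $z_n\in I(F_n)_q$. In particular, $s_p^{j+1}b\in IR_q$, and the claim follows.

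Thus \eqref{growth} holds with $c=k+1$, contrary to the choice of $\rho_p$.
\end{proof}

\begin{theorem}\label{main}
The following conditions are equivalent for any commutative ring $R$:
\begin{enumerate}
\item The class $\VF$ is covering.
\item The class $\LV$ is precovering.
\item All countably presented flat modules are very flat.
\item All flat modules are very flat.
\item $R$ is $\VF$-perfect.
\end{enumerate}
\end{theorem}
\begin{proof}
(iii) implies (v) by Proposition \ref{necessary}, and (v) implies (iv) by Proposition \ref{sufficient}. Under (iv), both $\VF$ and $\LV$ equal the class of flat modules, so (i) and (ii) hold by Theorem \ref{approx}(ii).

If (i) holds, then $\VF$ is closed under direct limits by Lemma \ref{facts}(i) and Theorem \ref{approx}(iii). Flat modules are direct limits of free ones, so (iii) follows.

If (ii) holds and $B$ is countably presented and flat, then $B$ is a direct summand of a locally very flat module $M$ by Theorem \ref{approx}(iv). Being countably generated, $B$ is contained in a very flat submodule of $M$, and it is a direct summand there. So (iii) holds.
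\end{proof}

\section{Spectra of $\VF$-perfect rings}

Under mild finiteness assumptions, Theorem \ref{main} takes a form close to the noetherian one. By an associated prime of a module, we mean a prime that is the annihilator of one of its elements.

\begin{corollary}\label{coherent}
Assume that $R$ is coherent, or that $\Spec R$ is a noetherian space. Then $R$ is $\VF$-perfect, iff $\Spec R$ is finite and each non-zero module has an associated prime.
\end{corollary}
\begin{proof}
Let $R$ be $\VF$-perfect. By (P1), the primes satisfy the descending chain condition, and $\Spec R$ is a finite union of sets $\fm\dn$. We show by induction on the prime $\fm$ that $\fm\dn$ is finite. It suffices to prove that the open set $Y=\fm\dn\setminus\{\fm\}$ is quasi-compact, for then it is a finite union of sets $q\dn$ with $q\subsetneq\fm$. This is clear if $\Spec R$ is noetherian or $Y=\emptyset$. Otherwise, let $p$ be detachable in $Y$, as witnessed by $s$ and $I$. By coherence, $\fb=(I:s)$ is finitely generated. We have $q\in D(\fb)$ iff $s\in IR_q$. This fails for $q=\fm$, because $I\subseteq p\subseteq\fm$ and $s\notin p$. Hence $Y=p\dn\cup D(s_\fm\fb)$ is quasi-compact.

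From now on, let $\Spec R$ be finite. Then (P1) is trivial. For (P3), take $p$ maximal in $Y$, $s=1$, and let $I\subseteq p$ be generated by one element of $p\setminus q$ for each $q\in Y\setminus\{p\}$. It remains to see that (P2) is equivalent to the existence of associated primes.

An element of an $R/\fa$-module with prime annihilator is killed by $\rad\fa$, which gives one implication. Conversely, assume (P2). Given $M\neq0$, choose $0\neq x\in M$ with $Z(\Ann x)$ minimal. By (P2), some $0\neq y\in Rx$ is killed by $\rad\Ann x$. By minimality, $\Ann y=\rad\Ann x$. Write this ideal as an irredundant intersection of primes $p_1\cap\dots\cap p_n$, and pick $b\notin p_1$ lying in all the other $p_i$. Then $\Ann(by)=p_1$.
\end{proof}

The next example shows that the assumption of Corollary \ref{coherent} cannot be omitted, even for local domains. We will use the following observation: if $N$ is a T-nilpotent ideal and $R/N$ satisfies (P2), then so does $R$. Indeed, a sequence in $\rad\fa$ can be cut into consecutive blocks with products in $\fa+N$, and the product of sufficiently many blocks lies in $\fa$.

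\begin{example}\label{domain}
Let $\Bbbk$ be a field, $P$ the localization of $\Bbbk[x_1,x_2,\ldots]$ at the ideal $(x_1,x_2,\ldots)$, and
$$S=P/(x_ix_j\mid i\neq j).$$
The primes of $S$ are the maximal ideal $\fm=\bigoplus_jx_jS$ and the ideals $p_j=(x_i\mid i\neq j)$. Each $S/p_j$ is a discrete valuation ring with uniformizer $x_j$, and $x_jp_j=0$.

The ring $S$ is $\VF$-perfect. Each element of $\fm$ lies in almost all $p_j$, which gives (P1). Let $\fa$ be a proper ideal and $a_0,a_1,\ldots\in\rad\fa$. Let $T$ be the finite set of all $j$ with $a_0\notin p_j$. For $j\in T$, the ideal $x_ja_0S$ contains a power of $x_j$, so $x_j\in\rad\fa$. Hence $a_0\cdots a_n\in\sum_{j\in T}x_j^{n+1}S\subseteq\fa$ for large $n$, and (P2) holds. As for (P3), $\fm$ is detachable in any set containing it, and $p_i$ is detachable in any set of minimal primes containing it, by $s=x_i$ and $I=0$.

Now let $K=\Bbbk(t,x_1,x_2,\ldots)$. Let $v_j$ be the monomial valuation on $K$ with $v_j(x_j)=0$ and $v_j(t)=v_j(x_i)=1$ for $i\neq j$, and let $A$ be the intersection of the valuation rings of all the $v_j$. For $0\neq f\in K$, the sequence $(v_j(f))$ is eventually constant, so $A[t^{-1}]=K$. Moreover, $P\subseteq A$ and $P\cap tA=(x_ix_j\mid i\neq j)$. Consider the domain
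$$R=P+tA.$$
Then $R/tA\cong S$, $R[t^{-1}]=K$ and $(tA)^2\subseteq tR$. So each non-zero ideal of $R$ contains a power of $tA$. It follows that $\Spec R$ consists of $0$ and the preimages of the primes of $S$, which we denote by the same letters, and that $R$ inherits (P1) and (P2) from $S$.

For (P3), it suffices to consider a set $Y$ containing some $p_i$ but not $\fm$. For $j\neq i$, we have $(x_ix_j)^2\in tR$ and $x_j\notin p_j$, so $x_i^2\in tR_{p_j}$. Thus $p_i$ is detachable in $Y$, by $s=x_i^2$ and $I=tR$.

So $R$ is a two-dimensional local domain with infinite spectrum over which all flat modules are very flat.
\end{example}

Condition (P3) does not follow from (P1) and (P2), and it cannot be read off from the topology of the spectrum:

\begin{example}
With $P$ as above, let $R$ be the factor of $P$ by the ideal generated by all $x_ix_jx_l$ $(i<j<l)$ and $(x_ix_j)^j$ $(i<j)$. The nilradical $N$ of $R$ is the sum of the nilpotent ideals $x_ix_jR$ $(i<j)$, and any two of them have zero product. So $N$ is T-nilpotent, and $R/N\cong S$. Hence $R$ satisfies (P1) and (P2).

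Suppose that $p_i$ is detachable in $\{p_1,p_2,\ldots\}$, by $s$ and $I$. As $D(x_i)=\{p_i\}$, we have $x_i^k\in sR$ for some $k$. The finitely generated ideal $x_iI$ lies in $N$, so $(x_iI)^l=0$ for some $l$. Then $x_i^{(k+1)l}$ vanishes in $R_{p_j}$ for all $j\neq i$. But for $j>i$, the ring $R_{p_j}$ maps onto $\Bbbk(x_j)[x_i]/(x_i^j)$, a contradiction for large $j$. So $R$ is not $\VF$-perfect, although $R/N$ is.
\end{example}

\section{Contraadjusted modules}

In this section, $J$ denotes the Jacobson radical of $R$,
$$\mathcal L_J=\{R[s^{-1}]\mid s\in J\},$$
and $\mathcal V\subseteq\VF$ is the class of all direct summands of $\mathcal L_J$-filtered modules. Each $\mathcal V$-filtered module belongs to $\mathcal V$, as one sees by adding complements to the factors. Conversely, by the Kaplansky theorem for filtrations \cite[Lemma 7.12]{GT}, each module in $\mathcal V$ is filtered by countably presented modules from $\mathcal V$.

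\begin{lemma}\label{radical}
If $R/J$ is von Neumann regular, then $\mathcal L_J^\perp=\mathcal V^\perp=\CA$.
\end{lemma}
\begin{proof}
Given $s\in R$, choose $u$ with $s-s^2u\in J$, and put $t=1-su$. Then $st\in J$ and $sR+tR=R$, so there is an exact sequence
$$0\to R\to R[s^{-1}]\oplus R[t^{-1}]\to R[(st)^{-1}]\to0.$$
Hence $\mathcal L_J^\perp\subseteq\CA$. The inclusions $\CA\subseteq\mathcal V^\perp\subseteq\mathcal L_J^\perp$ are clear.
\end{proof}

Our aim is to turn $\CA$-envelopes into $\mathcal V$-covers. The first step is to find envelopes whose cokernels have large fibres.

\begin{lemma}\label{large}
Let $p$ be a prime, and $A$ a ring with $R/p\subseteq A\subseteq k(p)$ in which some $s\in R\setminus p$ is not invertible. Let $\kappa>|R|+\aleph_0$ be a cardinal. Let $0\to M\to C\to W\to0$ be an exact sequence with $C\in\CA$ and $W$ flat, such that $M$ maps onto $A^{(\kappa)}$. Then $\dim W(p)\geq\kappa$.
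\end{lemma}
\begin{proof}
Otherwise $|W/pW|<\kappa$. Pushing out along $M\to A^{(\kappa)}$ and tensoring by $R/p$, we get an exact sequence $0\to A^{(\kappa)}\to C'\to W/pW\to0$, where $C'$ is a factor of $C$. Choose a submodule $X\subseteq C'$ of cardinality $<\kappa$ that maps onto $W/pW$, and $T\subseteq\kappa$ of cardinality $<\kappa$ with $X\cap A^{(\kappa)}\subseteq A^{(T)}$. Then $C'/(X+A^{(T)})\cong A^{(\kappa\setminus T)}$. So $A^{(\omega)}$ is a factor of $C$, hence contraadjusted.

Let $(e_n)$ be the basis of $A^{(\omega)}$, and $(x_n)$ a solution of the system $x_n-sx_{n+1}=e_n$. Then $x_0=e_0+se_1+\dots+s^ne_n+s^{n+1}x_{n+1}$. For $n$ outside the support of $x_0$, we get $s^n\in s^{n+1}A$, so $s$ is invertible in $A$, a contradiction.
\end{proof}

The following proof uses the P-support in the manner of \cite[Lemma 5.6]{ST}.

\begin{lemma}\label{regular}
If $\CA$ is enveloping, then $R/J$ is von Neumann regular.
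\end{lemma}
\begin{proof}
Since $R/J$ is reduced, it suffices to show that $J\not\subseteq p$ whenever $p\subsetneq q$ are primes. Let $M=(R_q/pR_q)^{(\kappa)}$ with $\kappa>|R|+\aleph_0$, and let $M\subseteq C$ be an envelope with cokernel $W$. By Lemma \ref{large}, $p\in\PSupp W$.

Each $s\notin q$ acts bijectively on $M$. Extend the inverse of this action to an endomorphism $g$ of $C$. Then $sg=gs$ fixes $M$, so it is an automorphism. Hence $s$ acts bijectively on $C$, and on $W$. This shows that $\PSupp W\subseteq q\dn$.

As $\PSupp W$ is open, there is $t\notin p$ with $D(t)\subseteq q\dn$. Multiplying $t$ by an element of $q\setminus p$, we achieve that $q\notin D(t)$. Then $D(t)$ contains no maximal ideal, so $t\in J\setminus p$.
\end{proof}

\begin{lemma}\label{onto}
Assume that $\CA$ is enveloping. For each $N\in\mathcal V\cap\CA$, there is a $\CA$-envelope $M\subseteq C$ such that $C/M$ maps onto $N$.
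\end{lemma}
\begin{proof}
Let $U$ be the set of all non-maximal primes; it contains $D(t)$ for each $t\in J$. Take $\kappa>2^{|N|}+|R|+\aleph_0$, let $M=\bigoplus_{p\in U}(R/p)^{(\kappa)}$, and let $M\subseteq C$ be an envelope. The module $W=C/M$ is contraadjusted, and it has a filtration $(W_\alpha)$ with countably presented very flat factors $X_\alpha=W_{\alpha+1}/W_\alpha$. By Lemma \ref{large}, each $p\in U$ belongs to $\PSupp X_\alpha$ for at least $\kappa$ indices $\alpha$.

Let $(N_i\mid i<\lambda)$, where $\lambda<\kappa$, list all proper contraadjusted submodules of $N$. We choose, by induction on $i$, pairwise distinct indices $\alpha_i$ such that $\Hom_R(X_{\alpha_i},N/N_i)\neq0$. At stage $i$, the direct sum $X$ of all $X_\alpha$ whose index has not been used yet is very flat, and $U\subseteq\PSupp X$. The non-zero contraadjusted module $N/N_i$ is a factor of an $\mathcal L_J$-filtered module, so $\Hom_R(R[t^{-1}],N/N_i)\neq0$ for some $t\in J$. By Lemma \ref{generator}, $\Hom_R(X,N/N_i)\neq0$, and we can choose $\alpha_i$.

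Since $N_i\in\CA$, each map $X_{\alpha_i}\to N/N_i$ lifts to $N$. So there is $\psi_i\colon W_{\alpha_i+1}\to N$ which vanishes on $W_{\alpha_i}$, and whose image is not contained in $N_i$.

Now we define $\varphi\colon W\to N$ along the filtration. As $N\in\CA$, each map $W_\alpha\to N$ extends to $W_{\alpha+1}$. For $\alpha=\alpha_i$, we add $\psi_i$ to the extension if necessary, to ensure that $\varphi(W_{\alpha_i+1})\not\subseteq N_i$. The image of $\varphi$ is a contraadjusted submodule of $N$ different from all $N_i$. So $\varphi$ is surjective.
\end{proof}

In the next proof, we use the fact that for maps $f\colon A\to B$ and $g\colon B\to A$, the endomorphism $1-gf$ is invertible iff $1-fg$ is.

\begin{proposition}\label{covering}
If $\CA$ is enveloping, then $\mathcal V$ is covering.
\end{proposition}
\begin{proof}
By Lemmas \ref{radical} and \ref{regular}, $\CA=\mathcal L_J^\perp$. Let $L$ be a module. In looking for a $\mathcal V$-cover, we may replace $L$ by the sum of the images of all maps from modules in $\mathcal V$. So we assume that $L$ is a factor of an $\mathcal L_J$-filtered module. Applying Theorem \ref{approx}(i) for $\mathcal S=\mathcal L_J$ to the kernel and forming a pushout, we obtain an exact sequence
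$$0\to K\to V\to L\to0$$
with $K\in\CA$ and $V\in\mathcal V$. By the same theorem, $V\subseteq N$ where $N\in\CA$ and $N/V\in\mathcal V$; hence $N\in\mathcal V$.

By Lemma \ref{onto}, there are an envelope $M\subseteq C$ and a surjection $\sigma\colon C\to N$ that vanishes on $M$. Define $\tau\colon C\oplus K\to N$ by $\tau(c,x)=\sigma(c)+x$, and let $M'$ be its kernel. As $N\in\VF$, the inclusion $M'\subseteq C\oplus K$ is a $\CA$-preenvelope. So $C\oplus K=C_1\oplus C_2$, where $M'\subseteq C_1$ is an envelope. Put $N_i=\tau(C_i)$. Then $N=N_1\oplus N_2$, $C_1=\tau^{-1}(N_1)$, and $\tau$ restricts to an isomorphism $C_2\to N_2$. Let $a\colon N_2\to C$ and $b\colon N_2\to K$ be the components of its inverse, and $\pi\colon N\to N_2$ the projection.

The endomorphism $1-a\pi\sigma$ of $C$ fixes $M$, so it is invertible. Hence $\pi b=1-\pi\sigma a$ is an automorphism of $N_2$. Thus $N=N_1\oplus K_2$, where $K_2=b(N_2)\subseteq K$. With $K_1=K\cap N_1$ and $V_1=V\cap N_1$, we get $K=K_1\oplus K_2$ and $V=V_1\oplus K_2$. So there is an exact sequence
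$$0\to K_1\to V_1\to L\to0$$
with $K_1\in\CA$ and $V_1\in\mathcal V$. In particular, $V_1\to L$ is a $\mathcal V$-precover.

An endomorphism of $V_1$ over $L$ has the form $1-g$ with $g\colon V_1\to K_1$. Since $N_1/V_1\cong N/V$ is very flat, $g$ extends to a map $\hat g\colon N_1\to K_1$. Put $j(y)=(0,\hat g(y))\in C\oplus K$ for $y\in N_1$. Then $\tau j=\hat g$, so $j$ maps $N_1$ into $C_1$. The endomorphism $1-j\tau$ of $C_1$ fixes $M'$, so it is invertible. Hence $1-\hat g$ is an automorphism of $N_1$. It induces the identity on $N_1/K_1$, and $K_1\subseteq V_1$, so it restricts to an automorphism of $V_1$. This restriction is $1-g$. Therefore $V_1\to L$ is a $\mathcal V$-cover.
\end{proof}

\begin{theorem}\label{envelopes}
Let $R$ be any commutative ring. Consider the following conditions:
\begin{enumerate}
\item The class $\CA$ is enveloping.
\item $R/J$ is von Neumann regular, and $\mathcal V$ is closed under direct limits.
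\item $R/J$ is von Neumann regular, and $R[s^{-1}]$ is $\VF$-perfect for each $s\in J$.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent, and they imply {\rm(iii)}. If $J$ is the radical of a finitely generated ideal, then all three conditions are equivalent.
\end{theorem}
\begin{proof}
(i) implies (ii) by Lemma \ref{regular}, Proposition \ref{covering} and Theorem \ref{approx}(iii). Conversely, (ii) implies (i) by Lemma \ref{radical} and Theorem \ref{approx}(i),(v), applied to $\mathcal S=\mathcal L_J$ and $\mathcal W=\mathcal V$.

Assume (ii), and let $s\in J$. A flat $R[s^{-1}]$-module is a direct limit of free $R[s^{-1}]$-modules, so it belongs to $\mathcal V$. Being very flat over $R$, it is very flat over $R[s^{-1}]$ by extension of scalars. Theorem \ref{main} now gives (iii).

Finally, assume (iii), and let $J=\rad I$ with $I=(s_1,\dots,s_n)$. Let $\mathcal W$ be the class of all flat modules $F$ with $F=IF$. It contains $\mathcal L_J$, and is closed under extensions and direct limits. Let $F\in\mathcal W$. By Theorem \ref{main}, each $F[s_i^{-1}]$ is very flat over $R[s_i^{-1}]$. Since $F/IF=0$, Proposition \ref{glue} and extension of scalars show, by descending induction on $i$, that $F/(s_1,\dots,s_i)F$ is very flat over $R/(s_1,\dots,s_i)$. For $i=0$, this says that $F\in\VF$. So $\mathcal L_J\subseteq\mathcal W\subseteq\VF$, and $\mathcal W^\perp=\CA$ by Lemma \ref{radical}. Now (i) follows from Theorem \ref{approx}(i),(v).
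\end{proof}

\begin{corollary}
Assume that $\Spec R$ is a noetherian space. Then $\CA$ is enveloping, iff $\Spec R$ is finite and for each $s\in J$, each non-zero $R[s^{-1}]$-module has an associated prime.
\end{corollary}
\begin{proof}
Here $J=\rad(s_1,\dots,s_n)$ for some $s_i\in J$, so $\Spec R=Z(J)\cup\bigcup_iD(s_i)$. Moreover, $R/J$ is von Neumann regular iff $Z(J)$ is finite. Apply Theorem \ref{envelopes} and Corollary \ref{coherent}.
\end{proof}

If $R$ is $\VF$-perfect, then $\VF$ is the class of all flat modules, so $\CA$ is enveloping by Theorem \ref{approx}(i),(v). The converse fails already for local domains with two primes:

\begin{example}
Let $R$ be a domain of Krull dimension $1$. If $0\neq s\in J$, then $J=\rad(sR)$, the ring $R/J$ is von Neumann regular, and $R[s^{-1}]$ is a field. So by Theorem \ref{envelopes}, $\CA$ is enveloping iff $J\neq0$.

In particular, this holds for a non-discrete valuation domain of rank one. For $0\neq s\in J$, the nilradical of $R/sR$ is then non-zero and idempotent, so (P2) fails. Thus $\Spec R$ is finite and $\CA$ is enveloping, while $\VF$ is not covering (in accordance with \cite{BS}) and $\LV$ is not precovering.
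\end{example}

Finally, the assumption on $J$ in the last sentence of Theorem \ref{envelopes} cannot be dropped:

\begin{example}\label{valuation}
Let $R$ be a valuation domain with value group $\mathbb Z^{(\omega)}$, ordered lexicographically. Its primes are $0=p_0\subsetneq p_1\subsetneq\cdots$ and $J=\bigcup_np_n$. The non-zero modules in $\mathcal L_J$ are the rings $R_{p_n}$, with value groups $\mathbb Z^n$. They have finite spectra, and each of their ideals contains a power of its radical. So they are $\VF$-perfect, and condition (iii) of Theorem \ref{envelopes} holds.

For $n\geq1$, the prime $p_n=p_nR_{p_n}$ is a principal ideal of $R_{p_n}$, so $p_n\cong R_{p_n}$. Hence $J$ is a direct limit of modules from $\mathcal L_J$. But $J=J^2$ and $\dim J(p_n)=1$ for all $n$, so $J$ is not very flat by Lemma \ref{chain}. Therefore $\mathcal V$ is not closed under direct limits, and $\CA$ is not enveloping.
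\end{example}

\end{document}
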